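\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\q}{\mathfrak q}
\newcommand{\hT}{\widetilde T}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Fin}{F^{\mathrm{inst}}}
\newcommand{\Fsw}{\mathcal F^{\mathrm{inst}}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}
\title{Instanton counting by adding a box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D21; Secondary 81T13, 81T60}

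\begin{abstract}
We give a short, elementary proof of Nekrasov's conjecture for pure
$\SU(r)$ gauge theory: $\ve_1\ve_2\log Z$ is regular at
$\ve_1=\ve_2=0$, where it equals the instanton part of the
Seiberg-Witten prepotential. We split Nekrasov's $\mathcal Y$-observable
into $r$ factors, one for each Young diagram. Adding a box gives a closed
linear recursion for the correlation functions of these factors. Its
kernel is regular at $\ve_1=\ve_2=0$, and there it is solved by the
Seiberg-Witten curve.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $r\ge2$. Torsion free sheaves on $\mathbb P^2$ of rank $r$ and second
Chern class $n$, trivialized along the line at infinity, form a smooth
variety $M(r,n)$. The torus $\hT=(\C^*)^2\times(\C^*)^r$ acts on it, with
equivariant parameters $\ve_1,\ve_2$ and $\vec a=(a_1,\dots,a_r)$.
Following Nekrasov \cite{Nek}, put
\[
  Z=\sum_{n\ge0}\q^n\int_{M(r,n)}1,\qquad
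  \Fin(\ve_1,\ve_2,\vec a;\q)=\ve_1\ve_2\log Z=\sum_{n\ge1}\q^n\Fin_n .
\]
The integral means the sum, over the fixed points, of the inverse Euler
classes of the tangent spaces. Thus each $\Fin_n$ is a rational function.
Nekrasov's conjecture consists of two statements:
\begin{enumerate}
\item each $\Fin_n$ is regular at $\ve_1=\ve_2=0$;
\item $\Fin(0,0,\vec a;\q)$ is the instanton part of the prepotential
defined by the periods of the Seiberg-Witten curves.
\end{enumerate}

Three proofs are well known. Nakajima and Yoshioka \cite{NY} study moduli
spaces on the blowup of the plane and their maps to Uhlenbeck spaces. A
vanishing theorem gives them a bilinear equation for $Z$, whose limit they
match with the contact term equation, an identity for the theta function of
the curve. Nekrasov and Okounkov \cite{NO} treat $Z$ as a sum over random
partitions, show that a limit shape dominates, and solve the variational
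problem for this shape. Braverman and Etingof \cite{BE}, who treat all
simple groups, start from Braverman's realization of a parabolic version
of $Z$ as a Whittaker matrix coefficient for an affine Lie algebra. More
recently the form of the expansion of $\log Z$ was derived in \cite{BBCC}
from the $\mathcal W$-algebra action on the cohomology of the moduli spaces.

The proof given here uses only the tangent spaces at the fixed points,
partial fractions, and Riemann's bilinear relations. It goes as follows.
A fixed point is an $r$-tuple of Young diagrams $Y_\alpha$. The corners of
$Y_\alpha$ are recorded by a rational function
\[
  G_\alpha(x)=x-a_\alpha+\ve_1\ve_2|Y_\alpha|\,x^{-1}+O(x^{-2}).
\]
We consider the normalized averages $\langle\cO\rangle$ of all Laurent
monomials $\cO$ in the values of these functions. The poles of $G_\alpha$
correspond to the boxes that can be removed from $Y_\alpha$. Hence the
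partial fraction expansion of $G_\alpha$ expresses
$\langle(G_\alpha(x)-x+a_\alpha)\cO\rangle$ as $\q$ times a contour
integral of another such average (Proposition~\ref{prop:rec}). The kernel
of the integral is regular at $\ve_1=\ve_2=0$, so all the averages are
regular, by induction on the power of $\q$. At $\ve_1=\ve_2=0$ the
recursion is solved by taking principal parts in the equation of the
Seiberg-Witten curve. Both (1) and (2) are then read off from the
coefficient of $x^{-1}$. We need no auxiliary moduli space, theta function,
asymptotic estimate or representation theory.

Several ingredients are borrowed, although we include their proofs. The
product $G=\prod_\alpha G_\alpha$ is the $\mathcal Y$-observable of
\cite{NP,Nek2}; for a single diagram it goes back to Kerov \cite{Ke}. The
effect of adding a box (Lemma~\ref{lem:box}) is the identity behind
Nekrasov's $qq$-characters \cite{Nek2}; see also \cite{KMZ,BMZ}. It is
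well known that the $qq$-character equation should degenerate to the
Seiberg-Witten curve, and that the prepotential can then be recovered from
the mean number of boxes (cf.\ \cite{Po}). For this one must know that
averages have limits and that the limits factorize. This is usually
obtained from a saddle point argument, as in \cite{NP} and
\cite[\S4]{BF}. The issue is discussed in \cite[\S5]{BS}, where higher
$qq$-characters are used to control correlations in a different limit.
Inserting further observables in such equations is standard in random
matrix theory (see \cite{BGG} for the discrete case), and regularity is
deduced from a recursion in $\q$ in both \cite{NY} and \cite{BE}. The step
that we have not seen elsewhere is to use the separate factors $G_\alpha$
together with their inverses. This closes the system of equations, and one
induction then gives regularity, factorization and the value of the limit.

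In \S\ref{sec:SW} we define the prepotential and put the equation of the
curve in the form that we need. In \S\ref{sec:moduli} we compare two fixed
points that differ by a box. The recursion is derived in
\S\ref{sec:counting}, and the conjecture is proved in \S\ref{sec:limit}.
Our conventions are those of \cite{NY}. The blowup equation of that paper,
which has other applications, is neither used nor reproved.

\section{The Seiberg-Witten prepotential}\label{sec:SW}

The Seiberg-Witten curve \cite{SW} and its differential are
\[
  \Lambda^r\Bigl(w+\frac1w\Bigr)=P(z)=z^r+u_2z^{r-2}+\dots+u_r,
  \qquad dS=-\frac1{2\pi}\,z\,\frac{dw}w .
\]
We assume that the roots $z_1,\dots,z_r$ of $P$ are distinct and that
$\Lambda$ is small. The curve is then hyperelliptic of genus $r-1$, with two
branch points near each $z_\alpha$. Let $A_\alpha$ be a counterclockwise
circle around these two points, lifted to the sheet on which $w$ is large.
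Complete $A_2,\dots,A_r$ to a symplectic basis by cycles $B_2,\dots,B_r$
with $A_\alpha\cdot B_\beta=\delta_{\alpha\beta}$, and set
\[
  a_\alpha=\int_{A_\alpha}dS,\qquad
  a^D_\beta=2\pi\sqrt{-1}\int_{B_\beta}dS .
\]

It is convenient to put $\q=\Lambda^{2r}$, $x=-\sqrt{-1}\,z$ and
$g=(-\sqrt{-1}\,\Lambda)^rw$. The curve becomes
\begin{equation}\label{eq:curve}
  g+\frac{(-1)^r\q}{g}=p(x)=x^r-u_2x^{r-2}+\cdots,
\end{equation}
and on our sheet
\begin{equation}\label{eq:g}
  g=\frac p2\left(1+\sqrt{1-\frac{4(-1)^r\q}{p^2}}\right),\qquad
  a_\alpha=\frac1{2\pi\sqrt{-1}}\int_{A_\alpha}x\,\frac{dg}g .
\end{equation}
So the $a_\alpha$ are holomorphic at $\q=0$, where they are the roots of
$p$. Moving the contours to infinity gives $\sum_\alpha a_\alpha=0$. By the
inverse function theorem, $u_2,\dots,u_r$ are holomorphic functions of
$(a_2,\dots,a_r,\q)$ for small $\q$. We use these coordinates from now on,
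and write $\partial_\beta=\partial/\partial a_\beta$ for $\beta\ge2$. At
$\q=0$ we have $u_2=\frac12\sum_\alpha a_\alpha^2$.

The {\it prepotential\/} is a local solution $\mathcal F(\vec a;\Lambda)$
of $\partial_\beta\mathcal F=-a^D_\beta$ ($\beta=2,\dots,r$). The next
proposition fixes its normalization. Formula \eqref{eq:RG} is the
renormalization group equation of \cite{Ma,STY,EY}, and the proof is the
standard one.

\begin{Proposition}\label{prop:RG}
There is a solution of the form
\[
  \mathcal F=f_0(\vec a)-r\sum_\alpha a_\alpha^2\,\log\Lambda+\Fsw,
  \qquad \Fsw=\sum_{n\ge1}f_n(\vec a)\,\q^n,
\]
with $f_n$ homogeneous of degree $2-2rn$ for $n\ge1$. The series $\Fsw$ is
uniquely determined, and
\begin{equation}\label{eq:RG}
  \q\frac{\partial\Fsw}{\partial\q}=\frac12\sum_\alpha a_\alpha^2-u_2 .
\end{equation}
\end{Proposition}

The series $\Fsw$ is the {\it instanton part}. The other two terms form the
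perturbative part, which is written out in \cite[\S1]{NY} and does not
enter the conjecture.

\begin{proof}
Put $D=\Lambda\,\partial/\partial\Lambda$ and $v=\Lambda^r(w-1/w)$, so that
$v^2=P^2-4\q$ and $v\,dw/w=P'dz$. Applying $\partial_\beta$ and $D$ to $dS$
with $w$ held fixed, we get
\[
  \omega_\beta=\frac1{2\pi}\frac{\partial_\beta P}{v}\,dz,\qquad
  \eta=\frac1{2\pi}\frac{DP-rP}{v}\,dz .
\]
Here $\partial_\beta P$ and $DP$ are obtained by differentiating the
coefficients of $P$, and have degree at most $r-2$. Thus $\omega_\beta$ is
holomorphic, and $\int_{A_\alpha}\omega_\beta=\delta_{\alpha\beta}$ for
$\alpha\ge2$. The symmetry of the period matrix says that
$\partial_\alpha a^D_\beta=\partial_\beta a^D_\alpha$, so a solution
$\mathcal F$ exists.

The $A$-periods of $\eta$ are $Da_\alpha=0$. Its only poles are the two
points $\infty_\pm$ over $z=\infty$, where
\[
  \eta=\mp\frac r{2\pi}\bigl(1+O(z^{-2})\bigr)dz,\qquad
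  \omega_\beta=\pm\frac1{2\pi}
     \bigl(\partial_\beta u_2\,z^{-2}+O(z^{-3})\bigr)dz .
\]
In particular $\eta$ has no residues. The bilinear relation for
differentials of the first and second kinds \cite[Chapter~2, \S2]{GH} gives
\[
  \int_{B_\beta}\eta
  =2\pi\sqrt{-1}\sum_\pm\Res_{\infty_\pm}\Bigl(\eta\int\omega_\beta\Bigr)
  =2\pi\sqrt{-1}\cdot\frac{-2r}{4\pi^2}\,\partial_\beta u_2 ,
\]
that is, $Da^D_\beta=2r\,\partial_\beta u_2$. Hence $D\mathcal F+2ru_2$
depends only on $\Lambda$. After adding a function of $\Lambda$ to
$\mathcal F$ we have $D\mathcal F=-2ru_2$. Expand $u_2$ in $\q$ and
integrate, using $D=2r\q\,\partial/\partial\q$. This gives the stated form
of $\mathcal F$ and \eqref{eq:RG}. Rescaling $z$ and $\Lambda$ shows that
$u_2$ is homogeneous of degree $2$ in $(\vec a,\Lambda)$, so $f_n$ has
degree $2-2rn$. As this degree is not zero, no constant can be added to
$f_n$. This proves uniqueness.
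\end{proof}

Now fix $\vec a$ with distinct entries and $\sum_\alpha a_\alpha=0$. Put
$p_0=\prod_\alpha(x-a_\alpha)$ and $R=\C[x,1/p_0]$. We regard $p$ and $g$,
through their Taylor series in $\q$, as elements of $p_0+\q R[[\q]]$.
Residues, principal parts and expansions at $x=\infty$ are taken in each
coefficient of $\q$ separately.

\begin{Lemma}\label{lem:factor}
There is a factorization $g=g_1\cdots g_r$ into units of $R[[\q]]$ such that
\begin{gather}
  g_\alpha(x)-x+a_\alpha
  =(-1)^{r-1}\q\,\Res_{\xi=a_\alpha}
   \frac1{(x-\xi)\,g(\xi)\prod_{\beta\ne\alpha}g_\beta(\xi)},
  \label{eq:SWrec}\\
  \sum_\alpha\Res_{x=a_\alpha}g_\alpha(x)
  =\q\frac{\partial\Fsw}{\partial\q}.
  \label{eq:SWres}
\end{gather}
\end{Lemma}

\begin{proof}
Let $h=\log(g/p_0)\in\q R[[\q]]$, and let $U$ be the quantity in
\eqref{eq:RG}. At infinity we have $p-p_0=Ux^{r-2}+O(x^{r-3})$ and
$g/p=1+O(x^{-2r})$, so $h=Ux^{-2}+O(x^{-3})$. Therefore
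$h=\sum_\alpha h_\alpha$, where $h_\alpha$ is the principal part of $h$ at
$a_\alpha$. By \eqref{eq:g},
\[
  \int_{A_\alpha}h\,dx=-\int_{A_\alpha}x\,dh
  =\int_{A_\alpha}x\,\frac{dp_0}{p_0}-\int_{A_\alpha}x\,\frac{dg}g=0 .
\]
Hence $h_\alpha=U_\alpha(x-a_\alpha)^{-2}+\cdots$, where the dots stand for
more negative powers of $x-a_\alpha$, and $\sum_\alpha U_\alpha=U$. Define
\[
  g_\alpha=(x-a_\alpha)\exp h_\alpha
  =x-a_\alpha+\frac{U_\alpha}{x-a_\alpha}+\cdots .
\]
Then $g=\prod_\alpha g_\alpha$, and \eqref{eq:SWres} holds. Dividing
\eqref{eq:curve} by $\prod_{\beta\ne\alpha}g_\beta$, we get
\[
  g_\alpha+\frac{(-1)^r\q}{g\prod_{\beta\ne\alpha}g_\beta}
  =\frac p{\prod_{\beta\ne\alpha}g_\beta}.
\]
The right hand side has no pole at $a_\alpha$, so the principal parts at
$a_\alpha$ of the two terms on the left cancel. This is \eqref{eq:SWrec},
since the principal part of a rational function $f(x)$ at $a_\alpha$ is
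$\Res_{\xi=a_\alpha}f(\xi)/(x-\xi)$.
\end{proof}

\section{Fixed points in the framed moduli spaces}\label{sec:moduli}

In this section $\ve_1,\ve_2,a_1,\dots,a_r$ are independent variables. They
are the weights of the coordinates $t_1,t_2,e_1,\dots,e_r$ of $\hT$. We put
$\ve=\ve_1+\ve_2$.

Let $V=\C^n$ and $W=\C^r$. We use the ADHM description
\cite[Theorem~2.1 and Chapter~3]{Na}. Consider the data
$B_1,B_2\in\End V$, $i\in\Hom(W,V)$, $j\in\Hom(V,W)$ such that
$[B_1,B_2]+ij=0$ and $i(W)$ generates $V$ under $B_1,B_2$. At such data the
equation has surjective differential and $\GL(V)$ acts freely, and the
quotient is $M(r,n)$. On $\C^2$ the corresponding sheaf is the cohomology
of the complex of trivial bundles
\[
  V\xrightarrow{\ (B_1-z_1,\ B_2-z_2,\ j)\ }V\oplus V\oplus W
   \xrightarrow{\ (z_2-B_2,\ B_1-z_1,\ i)\ }V .
\]
The torus acts by substituting $t_k^{-1}z_k$ for $z_k$ and changing the
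framing by $e=\operatorname{diag}(e_1,\dots,e_r)$. After rescaling the
copies of $V$, this is
\begin{equation}\label{eq:action}
  (B_1,B_2,i,j)\longmapsto(t_1B_1,\ t_2B_2,\ ie^{-1},\ t_1t_2\,ej).
\end{equation}

A Young diagram is a finite subset of $\Z_{\ge0}^2$ closed under decreasing
either coordinate. We identify $\hT$-modules with their characters. The
following description is standard (cf.\ \cite[\S2]{NY}).

\begin{Lemma}\label{lem:fixed}
The fixed points in $M(r,n)$ correspond to $r$-tuples
$\vec Y=(Y_1,\dots,Y_r)$ of Young diagrams with
$|\vec Y|=\sum_\alpha|Y_\alpha|=n$. The tangent space at $\vec Y$ has no
zero weight, and its character is
\begin{equation}\label{eq:T}
  T_{\vec Y}=W^*V+t_1t_2V^*W-(1-t_1)(1-t_2)V^*V,
\end{equation}
where $W=\sum_\alpha e_\alpha$ and
$V=\sum_\alpha\sum_{(k,l)\in Y_\alpha}e_\alpha t_1^{-k}t_2^{-l}$.
\end{Lemma}

\begin{proof}
At a fixed point the action \eqref{eq:action} is undone by a unique element
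of $\GL(V)$. This makes $V$ a $\hT$-module such that $i$ preserves
characters, while $B_1,B_2,j$ multiply them by
$t_1^{-1},t_2^{-1},(t_1t_2)^{-1}$ respectively. Since $i(W)$ generates $V$,
only the characters $e_\alpha t_1^{-k}t_2^{-l}$ with $k,l\ge0$ occur in
$V$. Hence $j=0$, and $B_1,B_2$ commute. Let $\mathbf w_\alpha$ be the
standard basis of $W$. The nonzero vectors $B_1^kB_2^l\,i(\mathbf w_\alpha)$
have distinct characters, so they form a basis of $V$. For each $\alpha$
their exponents form a Young diagram $Y_\alpha$. Conversely, every $\vec Y$
defines in this way exactly one fixed point.

The tangent space is the kernel of the linearized equation modulo the Lie
algebra of $\GL(V)$. The linear data contribute
$(t_1+t_2)V^*V+W^*V+t_1t_2V^*W$. Subtracting $t_1t_2V^*V$ for the equation
and $V^*V$ for the group gives \eqref{eq:T}. There is no zero weight
because the fixed points are isolated in a smooth variety.
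\end{proof}

Thus $Z=\sum_{\vec Y}\q^{|\vec Y|}/e(T_{\vec Y})$, where the Euler class
$e(T_{\vec Y})$ is the product of the weights.

For a box $s=(k,l)$ in the plane of the $\alpha$th diagram, put
$c_s=a_\alpha-k\ve_1-l\ve_2$. We define functions of $x$ and $\vec Y$ by
\[
  G_\alpha(x)=(x-a_\alpha)\prod_{s\in Y_\alpha}\phi(x-c_s),\qquad
  G(x)=\prod_\alpha G_\alpha(x),
\]
where
\[
  \phi(x)=\frac{(x+\ve_1)(x+\ve_2)}{x(x+\ve)}
  =1+\frac{\ve_1\ve_2}{x(x+\ve)} .
\]
The second expression for $\phi$ shows that
\begin{equation}\label{eq:infty}
  G_\alpha(x)=x-a_\alpha+\ve_1\ve_2|Y_\alpha|\,x^{-1}+O(x^{-2})
  \qquad(x\to\infty).
\end{equation}
Call a box {\it addable\/} (resp.\ {\it removable\/}) if adding it to
$Y_\alpha$ (resp.\ removing it) gives another Young diagram. Then
\begin{equation}\label{eq:corners}
  G_\alpha(x)=\frac{\prod_{s\text{ addable}}(x-c_s)}
                   {\prod_{s\text{ removable}}(x-c_s+\ve)} .
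\end{equation}
Indeed, let $\chi$ be the function on $\Z^2$ equal to $1$ on $Y_\alpha$ and
outside $\Z_{\ge0}^2$, and to $0$ elsewhere. For $k,l\ge0$ the exponent of
$x-c_{(k,l)}$ in $G_\alpha(x)$ is
\[
  \chi(k-1,l)+\chi(k,l-1)-\chi(k,l)-\chi(k-1,l-1).
\]
This is $1$ if $(k,l)$ is addable, $-1$ if $(k-1,l-1)$ is removable, and
$0$ otherwise.

The computation in the next lemma follows \cite[\S3.1.1]{JZ}.

\begin{Lemma}\label{lem:box}
Let $\vec Y^+$ be obtained from $\vec Y$ by adding a box $s$, and let
$G^+$ and $G$ be the corresponding functions. Then
\[
  \frac1{e(T_{\vec Y^+})}\Res_{\xi=c_s}G^+(\xi-\ve)
  =\frac{(-1)^{r-1}}{e(T_{\vec Y})}\Res_{\xi=c_s}\frac1{G(\xi)} .
\]
\end{Lemma}

\begin{proof}
For a virtual module $N$ in which the weight $\mu$ has multiplicity
$m_\mu$, put $E_x(N)=\prod_\mu(x+\mu)^{m_\mu}$. The virtual module
$S=W-(1-t_1^{-1})(1-t_2^{-1})V$ has rank $r$, and
\[
  E_x(S^*)=G(x),\qquad E_{-x}(S)=(-1)^rG(x).
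\]
Passing to $\vec Y^+$ replaces $V$ by $V+X$, where $X$ is the character of
weight $c_s$. Write $S^+$ for the new $S$. By \eqref{eq:T},
\begin{align*}
  T_{\vec Y^+}-T_{\vec Y}
  &=XW^*+t_1t_2X^{-1}W-(1-t_1)(1-t_2)(XV^*+X^{-1}V+1)\\
  &=XS^*+t_1t_2X^{-1}S^+ .
\end{align*}
Applying $E_\delta$, we obtain
\[
  \frac{E_\delta(T_{\vec Y^+})}{E_\delta(T_{\vec Y})}
  =(-1)^r\,G(c_s+\delta)\,G^+(c_s-\ve-\delta).
\]
Let $\delta\to0$. The left hand side tends to
$e(T_{\vec Y^+})/e(T_{\vec Y})$. By \eqref{eq:corners}, both
$G^+(\xi-\ve)$ and $1/G(\xi)$ have simple poles at $c_s$. So the right hand
side tends to $(-1)^{r-1}$ times the residue of the first divided by the
residue of the second.
\end{proof}

\section{A recursion for correlation functions}\label{sec:counting}

By a {\it monomial\/} we mean a function of $\vec Y$ of the form
\[
  \cO=\prod_{\alpha=1}^r\prod_{\nu=1}^mG_\alpha(x_\nu)^{d_{\alpha\nu}},
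  \qquad d_{\alpha\nu}\in\Z,
\]
with any number of variables $\vec x=(x_1,\dots,x_m)$. Its
{\it correlation function\/} is
\[
  \langle\cO\rangle
  =\frac1Z\sum_{\vec Y}\frac{\q^{|\vec Y|}\,\cO(\vec Y)}{e(T_{\vec Y})}
  =\sum_{n\ge0}\q^n\langle\cO\rangle_n .
\]
Each $\langle\cO\rangle_n$ is a rational function of
$(\ve_1,\ve_2,\vec a,\vec x)$. We set $\langle\cO\rangle_{-1}=0$, and use
the same brackets for other functions of $\vec Y$.

Adding a box $s$ to $Y_\alpha$ multiplies $\cO$ by $K_\alpha(c_s)$, where
\[
  K_\alpha(\xi)=\prod_\nu\phi(x_\nu-\xi)^{d_{\alpha\nu}} .
\]
Note that $K_\alpha$ does not depend on $\vec Y$, and that $K_\alpha=1$
when $\ve_1=\ve_2=0$. We also need the particular monomial
\[
  H_\alpha(\xi,\xi')=\frac1{G(\xi)\prod_{\beta\ne\alpha}G_\beta(\xi')} .
\]

A point $(\ve_1,\ve_2,\vec a,\vec x)$ is called {\it admissible\/} if
$\ve_1=\ve_2=0$, the $a_\alpha$ are distinct, and no $x_\nu$ equals any
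$a_\alpha$. The $x_\nu$ may coincide with each other.

\begin{Proposition}\label{prop:rec}
Fix $n\ge0$, an index $\alpha$, a monomial $\cO$, and an admissible point.
Let $x$ be one of the variables $x_\nu$. Let $\gamma$ be a counterclockwise
circle which, at that point, has $a_\alpha$ inside, and has the other
$a_\beta$ and all the $x_\nu$ outside. Then for generic
$(\ve_1,\ve_2,\vec a,\vec x)$ in a neighborhood of the point,
\begin{multline}\label{eq:rec}
  \langle G_\alpha(x)\,\cO\rangle_n-(x-a_\alpha)\langle\cO\rangle_n\\
  =\frac{(-1)^{r-1}}{2\pi\sqrt{-1}}\oint_\gamma
   \frac{K_\alpha(\xi)}{x-\xi+\ve}\,
   \bigl\langle H_\alpha(\xi,\xi-\ve)\,\cO\bigr\rangle_{n-1}\,d\xi .
\end{multline}
\end{Proposition}

\begin{proof}
For any tuple $\vec Y^+$, formulas \eqref{eq:infty} and \eqref{eq:corners}
give the partial fraction expansion
\begin{equation}\label{eq:pf}
  G^+_\alpha(x)-x+a_\alpha
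  =\sum_{s\text{ removable from }Y^+_\alpha}
   \frac{\Res_{\xi=c_s}G^+_\alpha(\xi-\ve)}{x-c_s+\ve}.
\end{equation}
Take one such $s$, and let $\vec Y$ be the result of removing it. The
factors $G_\beta$ with $\beta\ne\alpha$ are the same for $\vec Y$ and
$\vec Y^+$, and they are finite and nonzero at $c_s-\ve$. Divide the
identity of Lemma~\ref{lem:box} by these values, and use
$\cO(\vec Y^+)=K_\alpha(c_s)\cO(\vec Y)$. We get
\[
  \frac{\cO(\vec Y^+)}{e(T_{\vec Y^+})}\,
  \frac{\Res_{\xi=c_s}G^+_\alpha(\xi-\ve)}{x-c_s+\ve}
  =(-1)^{r-1}\frac{\cO(\vec Y)}{e(T_{\vec Y})}
   \Res_{\xi=c_s}\frac{K_\alpha(\xi)H_\alpha(\xi,\xi-\ve)}{x-\xi+\ve},
\]
with $H_\alpha$ evaluated at $\vec Y$. Multiply this by
$\q^{|\vec Y^+|}=\q^{|\vec Y|+1}$ and sum over the pairs $(\vec Y^+,s)$
with $|\vec Y^+|\le n$. By \eqref{eq:pf}, the left hand side becomes
$Z\,\langle(G_\alpha(x)-x+a_\alpha)\cO\rangle$ modulo $\q^{n+1}$.

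On the right we are summing over the finitely many $\vec Y$ with
$|\vec Y|<n$, and over all boxes $s$ addable to $Y_\alpha$. In a small
neighborhood of the admissible point, the zeros and poles of $G_\beta(\xi)$
and $G_\beta(\xi-\ve)$ are close to $a_\beta$ for all these $\vec Y$, and
the poles of $K_\alpha(\xi)/(x-\xi+\ve)$ are close to the $x_\nu$. So the
only poles of $K_\alpha(\xi)H_\alpha(\xi,\xi-\ve)/(x-\xi+\ve)$ inside
$\gamma$ are the zeros of $G_\alpha(\xi)$. By \eqref{eq:corners} these are
exactly the $c_s$ with $s$ addable. Hence the sum over $s$ is
$\frac1{2\pi\sqrt{-1}}\oint_\gamma d\xi$. Now divide by $Z$ and take the
coefficient of $\q^n$.
\end{proof}

\begin{Remark}
The proposition also holds in rank $1$. For $\cO=1$ it reads
$\langle G(x)\rangle=x-a_1+\q\langle1/G(x+\ve)\rangle$. The coefficient of
$x^{-1}$ gives $\ve_1\ve_2\langle|Y_1|\rangle=\q$, which is the familiar
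formula $Z=\exp(\q/\ve_1\ve_2)$.
\end{Remark}

\section{The limit $\ve_1,\ve_2\to0$}\label{sec:limit}

A rational function is {\it regular\/} at a point if it can be written with
a denominator that does not vanish there. Equivalently, it extends
holomorphically to a neighborhood of the point.

At an admissible point with $\sum_\alpha a_\alpha=0$, let
$\cO^{\SW}=\sum_n\q^n\cO^{\SW}_n$ be the series obtained from a monomial
$\cO$ by replacing each $G_\alpha$ with the factor $g_\alpha$ of
Lemma~\ref{lem:factor}.

\begin{Proposition}\label{prop:limit}
For every monomial $\cO$ and every $n$, the function $\langle\cO\rangle_n$
is regular at all admissible points. At those with $\sum_\alpha a_\alpha=0$
its value is $\cO^{\SW}_n$.
\end{Proposition}

\begin{proof}
We use induction on $n$, for all monomials in any number of variables at
once. For $n=-1$ both sides are zero. Assume the assertion for $n-1$, fix
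an admissible point $(0,0,\vec a,\vec x)$, and consider \eqref{eq:rec}.

The product $H_\alpha(\xi,\xi')\,\cO$ is a monomial in the variables
$(\vec x,\xi,\xi')$, and the point $(0,0,\vec a,\vec x,\xi,\xi)$ is
admissible for every $\xi\in\gamma$. The kernel
$K_\alpha(\xi)/(x-\xi+\ve)$ is regular there, with value $1/(x-\xi)$. By
the induction hypothesis and the compactness of $\gamma$, the right hand
side of \eqref{eq:rec} is holomorphic near $(0,0,\vec a,\vec x)$. If
$\sum_\alpha a_\alpha=0$, its value at this point is the coefficient of
$\q^n$ in
\[
  (-1)^{r-1}\q\,\cO^{\SW}\Res_{\xi=a_\alpha}
   \frac1{(x-\xi)\,g(\xi)\prod_{\beta\ne\alpha}g_\beta(\xi)}
  =\bigl(g_\alpha(x)-x+a_\alpha\bigr)\,\cO^{\SW},
\]
where we used \eqref{eq:SWrec}. Thus
$\langle G_\alpha(x)\cO\rangle_n-(x-a_\alpha)\langle\cO\rangle_n$ is
regular, and when $\sum_\alpha a_\alpha=0$ its value is
$(G_\alpha(x)\cO)^{\SW}_n-(x-a_\alpha)\cO^{\SW}_n$.

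Since $x-a_\alpha\ne0$, the assertion at order $n$ holds for
$G_\alpha(x)\cO$ if and only if it holds for $\cO$. It holds for $\cO=1$,
because $\langle1\rangle=1$. Every monomial is obtained from $1$ by
multiplying and dividing by factors $G_\alpha(x_\nu)$, so it holds for all
of them.
\end{proof}

We can now deduce Nekrasov's conjecture.

\begin{Theorem}\label{thm:main}
Let $a_1,\dots,a_r$ be distinct.

\textup{(1)} Every coefficient $\Fin_n$ of $\ve_1\ve_2\log Z$ is regular at
$(0,0,\vec a)$.

\textup{(2)} If $\sum_\alpha a_\alpha=0$, then
$\Fin(0,0,\vec a;\Lambda^{2r})$ is the instanton part $\Fsw$ of the
Seiberg-Witten prepotential.
\end{Theorem}

\begin{proof}
We have $\q\,\partial\Fin/\partial\q=\ve_1\ve_2\langle|\vec Y|\rangle$. Let
$\gamma_\alpha$ be a small circle around $a_\alpha$. For parameters near
$(0,0,\vec a)$, it encloses all the poles of $G_\alpha$ whenever
$|\vec Y|\le n$. Hence \eqref{eq:infty} gives
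\[
  n\Fin_n=\sum_\alpha\frac1{2\pi\sqrt{-1}}
  \oint_{\gamma_\alpha}\langle G_\alpha(x)\rangle_n\,dx .
\]
By Proposition~\ref{prop:limit} the right hand side is holomorphic near
$(0,0,\vec a)$. This proves (1). If $\sum_\alpha a_\alpha=0$, the same
proposition and \eqref{eq:SWres} give
\[
  \q\frac{\partial\Fin}{\partial\q}(0,0,\vec a;\q)
  =\sum_\alpha\Res_{x=a_\alpha}g_\alpha(x)
  =\q\frac{\partial\Fsw}{\partial\q}.
\]
Neither $\Fin$ nor $\Fsw$ has a constant term in $\q$, so (2) follows.
\end{proof}

\begin{Remark}
The recursion is easy to use. For $r=2$ and $\vec a=(a,-a)$, two iterations
of \eqref{eq:SWrec} give
$\Res_{x=a_\alpha}g_\alpha=-\q/(4a^2)-5\q^2/(64a^6)+O(\q^3)$ for
$\alpha=1,2$. We recover the known expansion
\[
  \Fin(0,0,\vec a;\q)=-\frac{\q}{2a^2}-\frac{5\q^2}{64a^6}+O(\q^3).
\]
\end{Remark}

\end{document}
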